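\documentclass[a4paper,10pt]{article}
\usepackage[a4paper, total={15cm, 23.7cm}]{geometry}
\usepackage{amssymb,amsthm,amsmath,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\def\cp{\mathrm{cap}\,}

\begin{document}
\title{On the Newtonian capacity and the torsional rigidity of convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
The inequality $\cp(K)\le \frac{(d-2)P(K)^2}{d|K|}$ for convex bodies in $\R^d$, $d\ge3$, is strengthened by a remainder which involves the torsional rigidity $T(K)$ and a constant independent of $d$. It follows that balls are the only convex maximisers of $T(K)\cp(K)|K|^{-\alpha}P(K)^{-d(2-\alpha)/(d-1)}$ for $0\le\alpha\le\frac2d+c$, where $c>0$ is absolute. The range known before was $0\le \alpha\le\frac2d$. The conjecture that the ball is a maximiser for all $0\le\alpha\le2$ is shown to be false in every sufficiently large dimension. In particular, in those dimensions the ball does not maximise the product of capacity and torsional rigidity among convex bodies of given measure.
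\end{abstract}

\noindent\textbf{2020 Mathematics Subject Classification:} 49Q10, 31B15, 52A40, 35J25.\\
\textbf{Keywords}: Newtonian capacity, torsional rigidity, perimeter, convex body.

\section{Introduction\label{sec1}}

This paper concerns upper bounds for the Newtonian capacity of a convex body, that is, of a compact, convex set $K\subset\R^d$ with non-empty interior. Throughout, $d\ge3$. The capacity and the torsional rigidity of $K$ are
\begin{align}
\cp(K)&=\inf\Big\{\int_{\R^d}|Df|^2:\ f \textup{ Lipschitz with compact support},\ f=1\textup{ on }K\Big\},\nonumber\\
T(K)&=\max\Big\{2\int_Kf-\int_K|Df|^2:\ f\in H^1_0(K)\Big\}=\max_{f\in H_0^1(K)\setminus\{0\}}\frac{(\int_K f)^2}{\int_K|Df|^2}.\label{eT}
\end{align}
Here $H_0^1(K)$ refers to the interior of $K$, and its elements are extended by $0$. The first maximum in \eqref{eT} is attained by the torsion function $u_K\in H_0^1(K)$, which solves $-\Delta u_K=1$ in the interior of $K$.

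We write $|K|$ for the measure and $P(K)$ for the perimeter of $K$. The closed unit ball is $B_1$, and $\omega_d=|B_1|$. The ratios
\begin{equation*}
\cC(K)=\frac{d\,\cp(K)|K|}{(d-2)P(K)^2},\qquad \cT(K)=\frac{(d+2)T(K)P(K)^2}{d|K|^3},\qquad \cI(K)=\frac{P(K)}{d\omega_d^{1/d}|K|^{(d-1)/d}}
\end{equation*}
are scaling invariant, and equal $1$ for a ball. The isoperimetric inequality states that $\cI(K)\ge1$, with equality only for balls. The inequality of de Saint-Venant \cite{PS} states that
\begin{equation}\label{eSV}
\cT(K)\le\cI(K)^2.
\end{equation}

Van den Berg \cite[Theorems 1 and 2]{vdB} bounded $\cp(K)$ in terms of the perimeters of the parallel sets of $K$, and deduced that
\begin{equation}\label{eB}
\cC(K)\le1.
\end{equation}
He also bounded $1-\cC(K)$ from below by the square of the Fraenkel asymmetry, with a constant which is exponentially small in $d$. The test functions behind \eqref{eB} depend only on the distance to $K$, as in \cite{PS,CFG}. For the related bound by the integral of the mean curvature see also \cite{FS}.

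Our first result sharpens \eqref{eB} uniformly in the dimension.

\begin{theorem}\label{the1}
There is an absolute constant $\gamma\ge1$ such that for every $d\ge3$ and every convex body $K\subset\R^d$,
\begin{equation}\label{e1}
1-\cC(K)\ge\gamma^{-1}\big(\cT(K)-1\big).
\end{equation}
Consequently
\begin{equation}\label{e2}
\cp(K)\le\frac{(d-2)P(K)^2}{d|K|}\,\min\big\{1,\cT(K)^{-1/\gamma}\big\},
\end{equation}
with equality if $K$ is a ball.
\end{theorem}

The remainder in \eqref{e1} is of a different kind from the one in \cite{vdB}, and is of use when $\cT(K)>1$. This is so for all simplices and cubes, and indeed for every polytope whose facets touch $B_1$: if $g$ is its gauge, then the non-smooth test function $(1-g^2)/(2d)$ in \eqref{eT} gives $\cT(K)>1$.

The main application of \eqref{eB} in \cite{vdB} is to the functionals
\begin{equation*}
G_\alpha(K)=\frac{T(K)\cp(K)}{|K|^\alpha P(K)^{d(2-\alpha)/(d-1)}},\quad 0\le\alpha\le2,\qquad G(K)=G_2(K)=\frac{T(K)\cp(K)}{|K|^2}.
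\end{equation*}
We have $G(B_1)=\frac{d-2}{d+2}$, and
\begin{equation}\label{eG}
\frac{G_\alpha(K)}{G_\alpha(B_1)}=\cC(K)\,\cT(K)\,\cI(K)^{-d(2-\alpha)/(d-1)}.
\end{equation}
The study of $G$ was begun by van den Berg and Buttazzo \cite{vdBB}. Van den Berg and Malchiodi \cite{vdBM} showed that the ball maximises each $G_\alpha$ among ellipsoids, and that a convex maximiser exists if $\alpha<2$. By \cite[Theorem 3]{vdB} the ball is a maximiser among all convex bodies if $\alpha\le\frac2d$. The extension to the $p$-capacity and $q$-torsion in \cite{vdBG} gives the same range for $G_\alpha$. For the planar problem with the logarithmic capacity, Ziener \cite{Z} recently enlarged the corresponding range. Theorem \ref{the1} yields a range which does not shrink to a point as $d\to\infty$.

\begin{theorem}\label{the2}
If $d\ge3$ and $0\le\alpha\le\frac2d+\frac1\gamma$, then $G_\alpha(K)\le G_\alpha(B_1)$ for every convex body $K\subset\R^d$, with equality only if $K$ is a ball.
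\end{theorem}

It was suggested in \cite[Section 1]{vdB} that the ball is a maximiser for all $0\le\alpha\le2$. By \eqref{eG} this is equivalent to $G(K)\le G(B_1)$, and it would give \eqref{e2} with $\gamma=1$. We show that it is false.

\begin{theorem}\label{the3}
There are absolute constants $c>0$ and $d_0$ with the following property. For every $d\ge d_0$ there is a convex body $K\subset\R^d$ such that
\begin{equation*}
G_\alpha(K)\ge(1+c)\,G_\alpha(B_1),\qquad 2-c\le\alpha\le2.
\end{equation*}
\end{theorem}

By \eqref{eG} the ball maximises $G_\alpha$ precisely for $\alpha$ in some interval $[0,\alpha_d]$. Theorems \ref{the2} and \ref{the3} show that
\begin{equation*}
0<\liminf_{d\to\infty}\alpha_d\le\limsup_{d\to\infty}\alpha_d<2.
\end{equation*}
The constants are effective, but our proofs give very large values of $\gamma$ and $d_0$. We do not determine the best $\gamma$, nor whether $\alpha_d=2$ in low dimensions such as $d=3$.

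Section \ref{sec2} contains the proofs of Theorems \ref{the1} and \ref{the2}. The examples which prove Theorem \ref{the3} are constructed in Section \ref{sec3}.

\section{Proofs of Theorems \ref{the1} and \ref{the2}\label{sec2}}

For $r\ge0$ let $K_r=K+rB_1$, and for $r<0$ let $K_r=\{x\in K:\textup{dist}(x,\partial K)\ge-r\}$. We use three known facts about convex bodies.
\begin{enumerate}
\item[(F1)] The function $r\mapsto|K_r|^{1/d}$ is concave on the interval where $K_r\ne\emptyset$. This follows from the Brunn--Minkowski inequality, see \cite[Sections 3.1 and 7.1]{S}.
\item[(F2)] The function $r\mapsto T(K_r)^{1/(d+2)}$ is concave on $[0,\infty)$. This is a case of Borell's Brunn--Minkowski inequality for the torsional rigidity \cite{Bo}.
\item[(F3)] Hardy's inequality $\int_Kf^2\,\textup{dist}(\cdot,\partial K)^{-2}\le4\int_K|Df|^2$ holds for $f\in H_0^1(K)$, see \cite{MMP}.
\end{enumerate}
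In this section $\|\cdot\|$ is the norm of $L^2(\R^d)$.

\medskip

\noindent{\it Proof of Theorem \ref{the1}.} We follow the excess of $T(K_r)$ over a reference value as $r$ increases. In steps (a) and (b) we set up the notation and obtain an a priori bound. In steps (c) and (d) we show that the excess grows at most quadratically in $dr$, up to an error of order $1-\cC(K)$. In step (e) we use (F2) to show that a positive excess has to grow faster than that.

\smallskip

\noindent(a) Put $V=|K|$ and $\Gamma=1-\cC(K)$. By scaling we may assume that $P(K)=dV$. The concave function $R(r)=(|K_r|/V)^{1/d}$ satisfies $R(0)=R'(0+)=1$. Hence
\begin{equation}\label{e3}
|K_r|\le V(1+r)^d\quad\textup{whenever }K_r\ne\emptyset.
\end{equation}
Concavity also shows that
\begin{equation*}
\theta(r):=\frac{P(K_r)}{dV(1+r)^{d-1}}=\Big(\frac{R(r)}{1+r}\Big)^{d-1}R'(r),\qquad r\ge0,
\end{equation*}
is non-increasing, with $\theta(0)=1$.

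Let $\rho=1+\textup{dist}(\cdot,K)$ and $W=\rho^{2-d}$, and let $U$ be the equilibrium potential of $K$. Since $U$ is harmonic off $K$ and $W=U=1$ on $K$, we have $\|DW\|^2=\cp(K)+\|D(W-U)\|^2$. We compute $\|DW\|^2$ by the coarea formula, and use $\cC(K)=\cp(K)/(d(d-2)V)$. This gives
\begin{equation*}
\Gamma=\frac{\|D(W-U)\|^2}{d(d-2)V}+(d-2)\int_0^\infty(1-\theta(t))(1+t)^{1-d}\,dt.
\end{equation*}
Therefore $\Gamma\ge0$, and
\begin{equation}\label{e4}
\|D(W-U)\|^2\le d^2V\Gamma,\qquad 0\le1-\theta(r)\le(1+r)^{d-2}\Gamma,\quad r\ge0.
\end{equation}

For $r\ge0$ we define
\begin{equation*}
T_0=\frac V{d(d+2)},\qquad \tau(r)=\frac{T(K_r)}{T_0(1+r)^{d+2}},\qquad X(r)=(1+r)^{d+2}(\tau(r)-1).
\end{equation*}
Then $X(0)=\cT(K)-1$, and we must show that $X(0)\le\gamma\Gamma$. We fix
\begin{equation*}
s=2000,\qquad a=\frac1d,\qquad b=\frac sd.
\end{equation*}
In the rest of the proof $C$ and the constants in $O(\cdot)$ are absolute. Note that $(1+r)^{d+2}\le e^{4s}$ for $0\le r\le2b$.

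\smallskip

\noindent(b) By \eqref{eT}, Cauchy--Schwarz, (F3) and \eqref{e3},
\begin{equation*}
T(K_r)\le4\int_{K_r}\textup{dist}(\cdot,\partial K_r)^2=8\int_0^\infty t\,|K_{r-t}|\,dt\le\frac{8V(1+r)^{d+2}}{(d+1)(d+2)}.
\end{equation*}
Hence
\begin{equation}\label{e5}
\tau(r)\le8,\qquad r\ge0.
\end{equation}
(This is a weak form of Makai's inequality. For the sharp form see \cite{AGS,PP}.) In view of \eqref{e5} we may assume that $\Gamma$ is smaller than any given absolute constant.

\smallskip

\noindent(c) For $0<r\le2b$ consider
\begin{equation*}
v_r=u_K+\frac1{2d}\big((1+r)^2-\rho^2\big)_+\in H_0^1(K_r).
\end{equation*}
The second term is a test function of the type used by P\'olya \cite{Po}. Put $\cE(r)=\|D(u_{K_r}-v_r)\|^2$. The two terms of $v_r$ have orthogonal gradients, so
\begin{align*}
T(K_r)&=2\int v_r-\|Dv_r\|^2+\cE(r)\\
&=T(K)+\int_0^r\Big(\frac{2(1+t)}d|K_t|-\frac{(1+t)^2}{d^2}P(K_t)\Big)dt+\cE(r).
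\end{align*}
By \eqref{e4} we have $P(K_t)=dV(1+t)^{d-1}(1+O(\Gamma))$ for $0\le t\le2b$. Integration gives $|K_t|=V(1+t)^d(1+O(\Gamma))$. Hence
\begin{equation}\label{e6}
X(r)=X(0)+\cE(r)/T_0+O(\Gamma),\qquad0<r\le2b.
\end{equation}

\smallskip

\noindent(d) For $f\in H_0^1(K_r)$ we have
\begin{equation*}
\int D(u_{K_r}-v_r)\cdot Df=\int f-\int Du_K\cdot Df+\frac1d\int\rho\,D\rho\cdot Df=:\ell(f).
\end{equation*}
The expression $\ell$ does not depend on $r$, and $\cE(r)^{1/2}$ is its norm on $H_0^1(K_r)$.

Let $f$ be smooth and supported in the interior of $K_b$, with $\|Df\|=1$. Every point of $K_b\setminus K$ lies within distance $b$ of $\partial K_b$. So (F3) gives $\|f\|_{L^2(K_b\setminus K)}\le2b$. Let $\chi=(1-\textup{dist}(\cdot,K)/a)_+$ and $g=(1-\chi)f$. Then $\chi f\in H_0^1(K_a)$, $g=0$ on $K$, and
\begin{equation*}
\|D(\chi f)\|\le1+2s,\qquad\|Dg\|\le1+2s,\qquad\|g\|\le2b.
\end{equation*}
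In particular $|\ell(\chi f)|\le(1+2s)\cE(a)^{1/2}$.

To estimate $\ell(g)$ let $\Phi=\rho^d/(d(d-2))$. Off $K$ we have $\Phi\,DW=-\rho\,D\rho/d$ and $D\Phi\cdot DW=-1$. Since $U$ is harmonic off $K$,
\begin{equation*}
\ell(g)=-\int DW\cdot D(\Phi g)=-\int D(W-U)\cdot D(\Phi g).
\end{equation*}
On $K_b$ we have $\Phi\le Cd^{-2}$ and $|D\Phi|\le d\,\Phi$. Thus $\|D(\Phi g)\|\le Cd^{-2}$, and \eqref{e4} gives $\ell(g)^2\le C\Gamma T_0$. Taking the supremum over $f$ we obtain
\begin{equation}\label{e7}
\cE(b)\le2(1+2s)^2\cE(a)+C\Gamma T_0.
\end{equation}

\smallskip

\noindent(e) By \eqref{e6}, $X(0)\le X(a)+C\Gamma$. So we may assume that $X(0)>0$ and $X(a)>0$, and it suffices to prove that $X(a)\le C\Gamma$. By \eqref{e6} and \eqref{e7},
\begin{equation}\label{e8}
X(b)\le2(1+2s)^2X(a)+C\Gamma.
\end{equation}

By (F2) the function $h(r)=(d+2)(1+r)(\tau(r)^{1/(d+2)}-1)$ is concave. It satisfies
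\begin{equation}\label{e9}
(1+r)\log\tau(r)\le h(r)\le(1+r)(\tau(r)-1).
\end{equation}
By \eqref{e6}, $\tau(2b)\ge1-C\Gamma$. As $\Gamma$ is small, $h(2b)\ge-C\Gamma$. Since $1<\tau(a)\le8$ we have $\log\tau(a)\ge(\tau(a)-1)/4$. Together with $(1+a)^{d+1}\le4$ this gives $h(a)\ge X(a)/16$.

Now $b=\lambda a+(1-\lambda)2b$ with $\frac12\le\lambda\le1$. By concavity, $h(b)\ge X(a)/32-C\Gamma$. Moreover $(1+b)^{d+1}\ge\binom{d+1}3b^3\ge s^3/7$. So by \eqref{e9},
\begin{equation}\label{e10}
X(b)\ge(1+b)^{d+1}h(b)\ge\frac{s^3}{224}X(a)-C\Gamma.
\end{equation}
For $s=2000$ we have $s^3/224>2(1+2s)^2$. Hence \eqref{e8} and \eqref{e10} imply that $X(a)\le C\Gamma$. This proves \eqref{e1}.

Finally, $\cT(K)\le1+\gamma\Gamma\le e^{\gamma\Gamma}\le\cC(K)^{-\gamma}$. Together with $\Gamma\ge0$ this gives \eqref{e2}.
\hspace*{\fill}$\square$

\medskip

\noindent{\it Proof of Theorem \ref{the2}.} By \eqref{e2} and \eqref{eSV},
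\begin{equation*}
\cC(K)\cT(K)\le\cT(K)^{1-1/\gamma}\le\cI(K)^{2-2/\gamma}.
\end{equation*}
If $\alpha\le\frac2d+\frac1\gamma$, then $\frac{d(2-\alpha)}{d-1}\ge2-\frac3{2\gamma}$. Hence \eqref{eG} gives $G_\alpha(K)\le\cI(K)^{-1/(2\gamma)}G_\alpha(B_1)$, and the isoperimetric inequality completes the proof.
\hspace*{\fill}$\square$

\section{Examples and Optimality\label{sec3}}

We perturb the ball on the length scale $1/d$. On that scale the second variations of $T$ and $\cp$ cancel up to a relative error $O(1/d)$, so that a term of third order can decide the sign of $G(K)-G(B_1)$. Lemma \ref{lem1} identifies this term. Proposition \ref{prop1} gives a convex perturbation for which it is positive. A cone construction then makes the gain independent of $d$.

Let $\E$ denote the average over the unit sphere $S\subset\R^d$, and let $\|\cdot\|_p$ be the corresponding $L^p$ norm. We write $\nabla$ for $d^{-1}$ times the spherical gradient, and $L$ for $d^{-2}$ times the Laplace--Beltrami operator. Thus $\E(\nabla f\cdot\nabla g)=-\E(fLg)$. In the coordinates $x=e^{t/d}\xi$, $t\in\R$, $\xi\in S$,
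\begin{equation}\label{e11}
\int f\,dx=\omega_d\,\E\int fe^t\,dt,\qquad\int|Df|^2dx=d^2\omega_d\,\E\int\big(f_t^2+|\nabla f|^2\big)e^{(1-2/d)t}\,dt.
\end{equation}
For a function $\varphi$ on $S$ let $K(\varphi)=\{r\xi:\xi\in S,\ 0\le r\le e^{\varphi(\xi)/d}\}$. The definitions of $\cp$, $T$ and $G$ apply to this set whether or not it is convex.

\begin{lemma}\label{lem1}
Fix positive numbers $\kappa_1,\dots,\kappa_n$ and $M$. There are $C,\eps_0>0$, depending only on these numbers, such that the following holds for $d\ge3$ and $0<\eps\le\eps_0$. Let $\varphi_1,\dots,\varphi_n\in C^2(S)$ satisfy $\E\varphi_j=0$ and
\begin{equation}\label{e12}
\|\varphi_j\|_4+\|\nabla\varphi_j\|_4+\|L\varphi_j\|_4\le M\eps,\qquad\|L\varphi_j+\kappa_j(\kappa_j+1)\varphi_j\|_2\le M\eps d^{-1/2}.
\end{equation}
Put $\varphi=\sum\varphi_j$, $\psi=\sum\kappa_j\varphi_j$ and $\zeta=\sum\kappa_j^2\varphi_j$. If $|\varphi|\le1$, then
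\begin{equation*}
\frac{G(K(\varphi))}{G(B_1)}\ge1+\E\big(2\varphi\psi^2-\varphi^2\zeta\big)-C\Big(\eps^4+\frac{\eps^2}d\Big).
\end{equation*}
\end{lemma}

\begin{proof}
Let $K=K(\varphi)$, $p=1-\frac2d$ and $q=1+\frac2d$. We write $\approx$ for equality up to $O(\eps^4+\eps^2/d)$. This error absorbs $O(\eps^3d^{-1/2})$. So by \eqref{e12} and H\"older's inequality we may replace $L\varphi_j$ by $-\kappa_j(\kappa_j+1)\varphi_j$ in the average of any cubic term. For instance
\begin{equation}\label{e13}
\E\big(\varphi|\nabla\varphi|^2\big)=-\tfrac12\E(\varphi^2L\varphi)\approx\tfrac12\E\big(\varphi^2(\psi+\zeta)\big).
\end{equation}
Define
\begin{equation*}
h(t,\xi)=\sum_je^{-\kappa_jt}\varphi_j(\xi),\qquad m(t,\xi)=-\sum_j\kappa_j^{-1}e^{-\kappa_jt}L\varphi_j(\xi),\qquad m_0=m(0,\cdot).
\end{equation*}
Then $m_t=Lh$, and $\E m=0$ for every $t$.

\smallskip

\noindent(a) \emph{Capacity.} Let $f$ be admissible for $\cp(K)$. Integration by parts on $[-2,\infty)\times S$ gives
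\begin{equation*}
\E\int_\varphi^\infty\big((1+m)f_t-\nabla h\cdot\nabla f\big)dt=-1.
\end{equation*}
By Cauchy--Schwarz, \eqref{e11} and $\cp(B_1)=d^2\omega_dp$,
\begin{align*}
\frac{\cp(B_1)}{\cp(K)}\le A_1&:=p\,\E\int_\varphi^\infty\big((1+m)^2+|\nabla h|^2\big)e^{-pt}dt\\
&=\E e^{-p\varphi}-2p\,\E\int_0^\varphi me^{-pt}dt+p\,\E\int_\varphi^\infty\big(m^2+|\nabla h|^2\big)e^{-pt}dt.
\end{align*}
Since $\E\varphi=0$, replacing $p$ by $1$ in the last line costs $O(\eps^2/d)$. We write $\int_\varphi^\infty=\int_0^\infty-\int_0^\varphi$, and expand the integrands of $\int_0^\varphi$ about $t=0$. The remainders are $O(\eps^4)$, and the cubic terms are
\begin{equation*}
-\E\big(\varphi^2(L\varphi-m_0)+\varphi m_0^2+\varphi|\nabla\varphi|^2\big).
\end{equation*}
Here we may replace $m_0$ by $\varphi+\psi$, and $L\varphi$ by $-\psi-\zeta$. By \eqref{e13} we obtain
\begin{equation}\label{e14}
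A_1\approx\E e^{-\varphi}-2\E(\varphi m_0)+\int_0^\infty\E\big(m^2+|\nabla h|^2\big)e^{-t}dt-\E\big(\varphi\psi^2+\tfrac12\varphi^2\psi-\tfrac12\varphi^2\zeta\big).
\end{equation}

\smallskip

\noindent(b) \emph{Torsion.} Let
\begin{equation*}
\eta(\xi)=h(-\varphi(\xi),\xi)-\tfrac d2\big(e^{2\varphi(\xi)/d}-1\big),\qquad z(t,\xi)=h(-t,\xi)-\eta(\xi).
\end{equation*}
The function $w=(1-|x|^2)/(2d)+z/d^2$ vanishes on $\partial K$. It lies in $H_0^1(K)$, since $z$ is bounded, $|Dz|=O(1/|x|)$ and $d\ge3$. As $\int_Kw=-\int_K\frac xd\cdot Dw$, \eqref{eT} gives
\begin{equation*}
T(K)\ge d^{-2}\int_K|x|^2-d^{-4}\int_K|Dz|^2.
\end{equation*}
By \eqref{e11} and $T(B_1)=\omega_d/(d^2q)$,
\begin{equation*}
\frac{T(K)}{T(B_1)}\ge A_2:=\E e^{q\varphi}-q\,\E\int_{-\infty}^\varphi\big(z_t^2+|\nabla z|^2\big)e^{pt}dt.
\end{equation*}
Again we may replace $p$ and $q$ by $1$.

We have $\|\eta\|_2+\|\nabla\eta\|_2=O(\eps^2)$, and pointwise $|\eta-\varphi\psi|\le C\varphi^2(d^{-1}+\sum|\varphi_j|)$. Hence the terms of the integral which involve $\eta$ contribute
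\begin{equation*}
\approx-2\sum_j\frac{\E(\nabla\varphi_j\cdot\nabla\eta)}{1+\kappa_j}\approx-2\E(\psi\eta)\approx-2\E(\varphi\psi^2).
\end{equation*}
The other terms contribute
\begin{equation*}
\approx\int_0^\infty\E\big(h_t^2+|\nabla h|^2\big)e^{-t}dt+\E\big(\varphi\psi^2+\varphi|\nabla\varphi|^2\big).
\end{equation*}
By \eqref{e13},
\begin{equation}\label{e15}
A_2\approx\E e^\varphi-\int_0^\infty\E\big(h_t^2+|\nabla h|^2\big)e^{-t}dt+\E\big(\varphi\psi^2-\tfrac12\varphi^2\psi-\tfrac12\varphi^2\zeta\big).
\end{equation}

\smallskip

\noindent(c) Let $A_3=|K|/|B_1|=\E e^\varphi$. Each $A_i$ is $1+O(\eps^2)$, and $\E(e^\varphi+e^{-\varphi})\approx2+\E\varphi^2$. So by \eqref{e14} and \eqref{e15},
\begin{equation*}
\frac{G(K)}{G(B_1)}\ge\frac{A_2}{A_1A_3^2}\approx3+A_2-A_1-2A_3\approx1+\E\big(2\varphi\psi^2-\varphi^2\zeta\big)-Q,
\end{equation*}
where
\begin{equation*}
Q=\E\varphi^2-2\E(\varphi m_0)+\int_0^\infty\E\big(h_t^2+m^2+2|\nabla h|^2\big)e^{-t}dt.
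\end{equation*}
We have $\E|\nabla h|^2=-\E(hm_t)$ and $h(0,\cdot)=\varphi$. Integration by parts in $t$ therefore gives
\begin{equation*}
Q=\int_0^\infty\E(m+h_t-h)^2e^{-t}dt.
\end{equation*}
Since $m+h_t-h=-\sum\kappa_j^{-1}e^{-\kappa_jt}\big(L\varphi_j+\kappa_j(\kappa_j+1)\varphi_j\big)$, \eqref{e12} shows that $Q=O(\eps^2/d)$.
\end{proof}

\begin{proposition}\label{prop1}
There is an absolute constant $c_0>0$ such that for every sufficiently large $d$ some convex body $K\subset\R^d$ satisfies
\begin{equation*}
G(K)\ge\big(1+c_0d^{-28/15}\big)G(B_1).
\end{equation*}
\end{proposition}

\begin{proof}
All implied constants below are independent of $d$.

\smallskip

\noindent(a) \emph{Approximate eigenfunctions.} Let $a_1=1$, $a_2=3$ and $\lambda_j=a_j^2$. Define
\begin{equation*}
F_j(y)=\sqrt{2/d}\,\sum_{i=1}^d\sin(a_jy_i),\quad y\in\R^d,\qquad X_j(\xi)=F_j(d\xi),\quad\xi\in S.
\end{equation*}
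We have $\Delta F_j=-\lambda_jF_j$ and $|DF_j|\le C$, and the operator norm of $D^2F_j$ is $O(d^{-1/2})$. With the derivatives of $F_j$ evaluated at $d\xi$,
\begin{equation*}
\nabla X_j=DF_j-(\xi\cdot DF_j)\xi,\qquad LX_j=\Delta F_j-\xi\cdot D^2F_j\,\xi-(1-d^{-1})\,\xi\cdot DF_j.
\end{equation*}
Given $|\xi_1|,\dots,|\xi_d|$, the signs of the $\xi_i$ are independent and uniform. Both $X_j$ and $\xi\cdot DF_j$ are linear in these signs. So Khintchine's inequality gives, for each fixed $p<\infty$,
\begin{equation}\label{e16}
\|X_j\|_p=O(1),\qquad\|\xi\cdot DF_j\|_p=O(d^{-1/2}),\qquad\|LX_j+\lambda_jX_j\|_p=O(d^{-1/2}).
\end{equation}

Let $Z_b=d^{-1}\sum_i\cos(bd\xi_i)$ and $\nu=\frac d2-1$. For $v\in\R^d$ with $|v|\ge2d$, and $d\ge4$,
\begin{equation*}
|\E\cos(v\cdot\xi)|=\Gamma(\nu+1)(2/|v|)^\nu|J_\nu(|v|)|\le2^{-\nu},
\end{equation*}
because the Bessel function satisfies $|J_\nu|\le1$, and $\Gamma(\nu+1)\le\nu^\nu$. Expanding the square, we find that $\E Z_b^2\le d^{-1}+2^{-\nu}$ for $|b|\ge2$. Also $Z_0=1$.

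The conditional covariance of $X_j$ and $X_k$ is $Z_{a_j-a_k}-Z_{a_j+a_k}$, and $DF_j\cdot DF_k=a_ja_k(Z_{a_j-a_k}+Z_{a_j+a_k})$. Hence
\begin{equation}\label{e17}
\E(X_jX_k)=\delta_{jk}+O(d^{-1/2}),\qquad\|\nabla X_j\cdot\nabla X_k-\lambda_j\delta_{jk}\|_2=O(d^{-1/2}).
\end{equation}
Put $Q_{jk}=X_jX_k-\E(X_jX_k)$. By \eqref{e16} and \eqref{e17}, the functions $Q_{jk}$, $\nabla Q_{jk}$ and $LQ_{jk}$ are bounded in $L^4$, and
\begin{equation}\label{e18}
\|LQ_{jk}+(\lambda_j+\lambda_k)Q_{jk}\|_2=O(d^{-1/2}).
\end{equation}
The coefficients of the signs in $X_j$ are $O(d^{-1/2})$. So a conditional fourth moment of $X_1,X_2$ equals the sum over the three pairings of the products of conditional covariances, up to $O(1/d)$. Therefore
\begin{equation}\label{e19}
\E(X_lX_mQ_{jk})=\delta_{lj}\delta_{mk}+\delta_{lk}\delta_{mj}+o(1),\qquad d\to\infty.
\end{equation}

\smallskip

\noindent(b) \emph{The body.} Let $\kappa(\lambda)=\frac12(\sqrt{1+4\lambda}-1)$, so that $\kappa(\kappa+1)=\lambda$. Put
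\begin{equation*}
\kappa_j=\kappa(\lambda_j),\qquad\kappa_{jk}=\kappa(\lambda_j+\lambda_k),\qquad(c_1,c_2)=(\kappa_2,-\kappa_1),\qquad Y=c_1X_1+c_2X_2.
\end{equation*}
Choose an even function $H\in C^2(\R)$ with $H(y)=y^2$ for $|y|\le d^{1/20}$, $0\le H''\le2$ and $|H'|\le4d^{1/20}$. Define
\begin{equation*}
\eps=d^{-3/5},\qquad\mu=d^{-2/3},\qquad\varphi=\eps(X_1+X_2)-\mu\big(H(Y)-\E H(Y)\big).
\end{equation*}
Since $\mu d^{1/20}\le\eps$ and $|X_j|\le\sqrt{2d}$, we have $|\varphi|=O(d^{-1/10})$.

We check that $K(\varphi)$ is convex. Up to a constant, $\varphi(\xi)=F(d\xi)$ with
\begin{equation*}
F=\eps(F_1+F_2)-\mu H(c_1F_1+c_2F_2).
\end{equation*}
We have $|DF|\le C\eps$. Since $H''\ge0$, we also have the one-sided bound $D^2F\le C\eps d^{-1/2}I$. So for large $d$ the unscaled spherical Hessian of $\varphi$ satisfies
\begin{equation*}
\textup{Hess}\,\varphi=d^2D^2F|_{\xi^\perp}-d(\xi\cdot DF)I\le Cd^{9/10}I\le dI.
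\end{equation*}
For $g=e^{-\varphi/d}$ this gives $\textup{Hess}\,g+gI\ge g(I-d^{-1}\textup{Hess}\,\varphi)\ge0$. Hence $|x|g(x/|x|)$, which is the gauge of $K(\varphi)$, is convex.

\smallskip

\noindent(c) \emph{The cubic term.} We have
\begin{equation*}
\varphi=\eps\sum_jX_j-\mu\sum_{j,k}c_jc_kQ_{jk}+\varrho,\qquad\varrho=\mu\big(Y^2-H(Y)-\E(Y^2-H(Y))\big).
\end{equation*}
By \eqref{e16} the set $\{|Y|>d^{1/20}\}$ has measure $O(d^{-k})$ for every $k$. The function $Y^2-H(Y)$ vanishes off this set, and it and its first two derivatives are bounded by a fixed power of $d$. Hence $\varrho$, $\nabla\varrho$ and $L\varrho$ are $O(d^{-10})$ in $L^4$.

We apply Lemma \ref{lem1} to the functions $\eps X_j$, with the numbers $\kappa_j$, and the functions $-\mu c_jc_kQ_{jk}$, with the numbers $\kappa_{jk}$. The remainder $\varrho$ is added to $\eps X_1$. The hypotheses hold by \eqref{e16} and \eqref{e18}, and the error term in the lemma is $O(d^{-11/5})$.

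Expand $\E(2\varphi\psi^2-\varphi^2\zeta)$. The terms containing $\varrho$ are $O(d^{-10})$. The terms of order $\eps^3$ and $\eps\mu^2$ vanish, because $X_j$ is odd and $Q_{jk}$ is even. The term of order $\mu^3$ is $O(d^{-2})$. By \eqref{e19} the remaining term is
\begin{align*}
&-2\eps^2\mu\Big(\sum_{j,k}c_jc_k\big(2\kappa_j\kappa_k+2(\kappa_j+\kappa_k)\kappa_{jk}-\kappa_j^2-\kappa_k^2-\kappa_{jk}^2\big)+o(1)\Big)\\
&\qquad=2\eps^2\mu\Big(\sum_{j,k}c_jc_k\sigma_{jk}^2-4(c_1\kappa_1+c_2\kappa_2)^2+o(1)\Big),
\end{align*}
where $\sigma_{jk}=\kappa_j+\kappa_k-\kappa_{jk}$. By construction $c_1\kappa_1+c_2\kappa_2=0$. Furthermore
\begin{gather*}
\sigma_{11}=\sqrt5-2=0.236\ldots,\qquad\sigma_{22}=\tfrac12\big(2\sqrt{37}-\sqrt{73}-1\big)=1.310\ldots,\\
\sigma_{12}=\tfrac12\big(\sqrt5+\sqrt{37}-\sqrt{41}-1\big)=0.457\ldots.
\end{gather*}
Thus $\sigma_{12}^2<\sigma_{11}\sigma_{22}$, and the matrix $(\sigma_{jk}^2)$ is positive definite. Since $\eps^2\mu=d^{-28/15}$ and $\frac{28}{15}<2$, the proposition follows with $c_0=\sum c_jc_k\sigma_{jk}^2$.
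\end{proof}

\noindent{\it Proof of Theorem \ref{the3}.} In $\R^N$ the ball has $G=\frac{N-2}{N+2}$, and
\begin{equation*}
\frac{N-2}{N+2}\cdot\frac{(N+1)(N+2)}{N(N-1)}=1-\frac2{N(N-1)}.
\end{equation*}
The exponent $\frac{28}{15}$ in Proposition \ref{prop1} is less than $2$. So we can fix $N$ and a convex body $A\subset\R^N$, with $0$ in its interior, such that
\begin{equation*}
\Lambda:=G(A)\frac{(N+1)(N+2)}{N(N-1)}>1.
\end{equation*}
For $d>N$ and $l>0$ put $\rho(z)=1-|z|/l$, and let
\begin{equation*}
K=\big\{(y,z)\in\R^N\times\R^{d-N}:\ |z|\le l,\ y\in\rho(z)A\big\}.
\end{equation*}
This is a convex body. For integers $j\ge0$ we have
\begin{equation*}
m_j:=\int_{|z|<l}\rho(z)^j\,dz=\omega_{d-N}\,l^{d-N}\frac{j!\,(d-N)!}{(j+d-N)!}.
\end{equation*}

Fubini's theorem gives $|K|=m_N|A|$. Discarding the derivatives in $z$ in the definition of capacity gives $\cp(K)\ge m_{N-2}\cp(A)$. The function $w(y,z)=\rho(z)^2u_A(y/\rho(z))$ lies in $H_0^1(K)$, and
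\begin{equation*}
\int_Kw=m_{N+2}T(A),\qquad\int_K|Dw|^2=m_{N+2}T(A)\big(1+C_Al^{-2}\big),
\end{equation*}
where $C_A=T(A)^{-1}\int_A(2u_A-y\cdot Du_A)^2$. By \eqref{eT},
\begin{equation*}
G(K)\ge\frac{G(A)}{1+C_Al^{-2}}\cdot\frac{m_{N+2}m_{N-2}}{m_N^2}=\frac\Lambda{1+C_Al^{-2}}\cdot\frac{d(d-1)}{(d+1)(d+2)}\ge\frac\Lambda{1+C_Al^{-2}}\,G(B_1).
\end{equation*}
We fix $l$, independently of $d$, such that $\Lambda':=\Lambda/(1+C_Al^{-2})>1$.

There are $r_0,R_0>0$, depending only on $A$ and $l$, such that $r_0B_1\subset K\subset R_0B_1$. The first inclusion gives $P(K)\le d|K|/r_0$. The second then gives $\cI(K)\le R_0/r_0$. By \eqref{eG},
\begin{equation*}
\frac{G_\alpha(K)}{G_\alpha(B_1)}\ge\Lambda'\Big(\frac{r_0}{R_0}\Big)^{3(2-\alpha)/2},\qquad0\le\alpha\le2.
\end{equation*}
For a sufficiently small absolute $c>0$ the right-hand side is at least $1+c$ whenever $2-c\le\alpha\le2$. This proves the theorem with $d_0=N+1$.
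\hspace*{\fill}$\square$

\end{document}
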